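# A short proof of the optimal detection theorem for a change-set in a spatial Poisson process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate of a planar Poisson process rises on a hidden upper layer, generated by a locally finite set of incomparable points. Using multiparameter martingales, Ivanoff and Merzbach gave conditions under which an explicit stopping set detects this layer optimally. We prove their theorem, with the same hypotheses and the same solution, from the Poisson likelihood and Tonelli's theorem. The stopping set is also shown to be optimal among all adapted sets, whatever their shape.

## 1. Introduction

This paper concerns the sequential detection of a change in a point process $N$ on the positive quadrant. The process is Poisson with rate $\mu_0$ outside a hidden random set $\xi$ and with a higher rate $\mu_1$ inside it. An observer decides whether a location $t$ belongs to $\xi$ from the points of $N$ to the southwest of $t$, and is rewarded according to a gain function. Ivanoff and Merzbach [8, Theorem 4.1] found sufficient conditions for an optimal decision rule to exist, together with a formula for it. Our aim is an elementary proof of their result.

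On the half-line this is the Poisson disorder problem, studied in [7] and solved in [11]. Herberts and Jensen [9] treated it through a semimartingale representation of the gain, and [8] extends their method to the plane. The proof in [8] compensates the process that generates $\xi$ in an enlarged filtration and invokes an optional stopping theorem from [10]. It then proves a projection lemma by dyadic approximation and checks the path regularity that this lemma requires. The theses [4] and [6] consider other gain functions and the case $\mu_0=0$, respectively. We know of no earlier proof that avoids multiparameter martingales.

We replace all of these steps by one observation. Apart from a constant and a multiple of area, the gain is earned only at locations $t$ whose past meets $\xi$ in a null set. At such a location, the observer's decision has the same distribution as if there were no change at all. The expected gain can therefore be computed one location at a time.

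Several ingredients are borrowed. Expressing the risk as an integral under the no-change law is a one-parameter technique of Bayraktar, Dayanik and Karatzas ([1, Proposition 2.1], [2, Lemma 3.1]), and our Lemma 3.3 is a planar counterpart of their formula. The final maximization is the classical "monotone case" of optimal stopping [3]. The processes $Q$ and $V$, and the argument for their monotonicity, come from [8]. No result of [8] is assumed in the proof.

Section 2 sets out the model. Section 3 contains a fact about lower layers and the formula for the expected gain, from which the theorem is deduced in Section 4. Section 5 revisits two examples, and Section 6 concludes.

## 2. The model

Order $\mathbf R_+^2$ coordinatewise, put $A_t=\{s\in\mathbf R_+^2:s\le t\}$, and let $|\cdot|$ be Lebesgue measure. A *lower layer* contains $A_t$ whenever it contains $t$; an *upper layer* is the complement of a lower layer. We write $s\ll t$ if, for $i=1,2$, either $s_i<t_i$ or $s_i=t_i=0$. The words "increasing" and "decreasing" are meant in the weak sense and in each coordinate. Point processes are regarded as counting measures, with $N_t=N(A_t)$.

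Let $L$ be a *single line process*, that is, a locally finite point process on $(0,\infty)^2$ whose points are pairwise incomparable. The change-set is the upper layer
$$\xi=\{t:L_t>0\}.$$
Its minimal points are the points of $L$, so $\xi$ and $L$ determine each other. Fix $0<\mu_0<\mu_1$ and put $\delta=\mu_1-\mu_0$. Conditionally on $L$, the observed process $N$ is Poisson with intensity $\mu_0+\delta I_\xi$.

As in [8], we suppose that $L$ has a continuous *weak hazard* $\lambda\ge0$. This is a deterministic function for which $L_t-\int_{A_t}\lambda_uI_{\{L_u=0\}}\,du$ is a weak martingale: it is integrable, vanishes on the axes, and its increment over each rectangle $(s,t]$ has mean zero given $\sigma\{L_u:u\le s\}$. All we use is that this process has mean zero. Since the rectangles $A_t$ determine a locally finite measure, this says that
$$E[L(B)]=\int_B\lambda_tp_t\,dt\quad\text{for Borel }B,\qquad\text{where }p_t=P(L_t=0).\tag{1}$$

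Detection takes place in $R=[0,r]^2$. For constants $c_0,k_1\ge0$, $c_1>0$ and $k_0\in\mathbf R$, the gain of a Borel set $B\subseteq R$ is
$$Z(B)=k_0+c_0|B\setminus\xi|-c_1|B\cap\xi|+k_1L(B).$$
Let $\mathcal F_t^N=\sigma\{N_s:s\le t\}$, which may be completed by the null sets.

**Definition 2.1.** A *stopping set* is a random closed lower layer $\rho\subseteq R$ with $\{t\in\rho\}\in\mathcal F_t^N$ for every $t$. One that maximizes $E[Z(\rho)]$ is an *optimal solution* to the sequential detection problem on $R$.

The corresponding estimate of $\xi\cap R$ is the closure of $R\setminus\rho$. To describe the solution, let $\mu_\xi$ be the law of $\xi$, and set
$$q_t=\frac{e^{-\delta|A_t|}}{p_t},\qquad Q_t=\int I_{\{t\in D\}}\,e^{\delta|A_t\setminus D|}\Big(\frac{\mu_1}{\mu_0}\Big)^{N(A_t\cap D)}d\mu_\xi(D),\tag{2}$$
$$a_t=c_0+c_1+k_1\lambda_t,\qquad V_t=-c_1+\frac{a_t}{1+q_tQ_t}.\tag{3}$$
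Note that $1-p_t\le Q_t<\infty$. If $p_t=0$, we read $q_t=q_tQ_t=\infty$ and $V_t=-c_1$. By Tonelli's theorem, $Q$ and $V$ are jointly measurable in $(t,N)$. Their values at $t$ depend only on the restriction $N|_{A_t}$.

## 3. Mathematical preliminaries

The proof has two steps.

- We write the expected gain as $k_0+E_0[\int_\rho W_tV_t\,dt]$, where $W\ge0$ and $E_0$ is expectation under the no-change law.
- We maximize the integral, for each configuration of $N$, by choosing the set where $V>0$.

### 3.1. Lower layers and adapted sets

**Lemma 3.1.** *Let $B\subseteq R$ be a Borel lower layer with closure $\overline B$. A point $t\in R$ lies in $\overline B$ if and only if $s\in B$ for all $s\ll t$, and it suffices to test rational $s$. Moreover, $|\overline B\setminus B|=0$.*

*Proof.* If $t^n\in B$, $t^n\to t$ and $s\ll t$, then $s\le t^n$ for large $n$, so $s\in B$. Conversely, $t$ is a limit of rational points $s\ll t$. It follows that a line of slope one contains at most one point of $\overline B\setminus B$, so this set is null by Fubini's theorem. $\square$

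**Definition 3.2.** An *adapted set* is a set $\rho=\rho(N)\subseteq R$, defined for every configuration $N$, such that $I_{\{t\in\rho\}}$ is jointly measurable in $(t,N)$ and, for each $t$, depends only on $N|_{A_t}$.

Every stopping set $\rho$ is almost surely equal to an adapted set. Indeed, for each rational $s$ choose a measurable indicator $g_s$ with $I_{\{s\in\rho\}}=g_s(N|_{A_s})$ almost surely. By Lemma 3.1, outside one null event,
$$I_{\{t\in\rho\}}=\prod_{s\ll t,\ s\text{ rational}}g_s(N|_{A_s})\qquad\text{for all }t\in R,\tag{4}$$
and the right side defines an adapted set.

### 3.2. Representation of the expected gain

For a fixed Borel set $D$, let $P_D$ be the law of the Poisson process with intensity $\mu_0+\delta I_D$, and write $P_0=P_\varnothing$. Thus $P_\xi$ is the conditional law of $N$ given $L$.

A Poisson process with bounded intensity $f$ on $A_t$ consists of the $n$ points $x_1,\dots,x_n$ with density $\exp(-\int_{A_t}f)\prod_if(x_i)/n!$ (see [5]). Taking the ratio of two such densities, we obtain for every event $G$ determined by $N|_{A_t}$
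$$P_D(G)=E_0[I_G\,\ell_t(D)],\qquad \ell_t(D)=e^{-\delta|A_t\cap D|}\Big(\frac{\mu_1}{\mu_0}\Big)^{N(A_t\cap D)}.\tag{5}$$
Put $W_t=\int\ell_t(D)\,d\mu_\xi(D)>0$. An upper layer that misses $t$ misses all of $A_t$, and then $\ell_t(D)=1$. Hence $W_t=p_t+e^{-\delta|A_t|}Q_t$. It follows that $1/(1+q_tQ_t)=p_t/W_t$, also when $p_t=0$, and so
$$W_tV_t=a_tp_t-c_1W_t.\tag{6}$$

**Lemma 3.3.** *For every adapted set $\rho$,*
$$E[Z(\rho)]=k_0+E_0\Big[\int_\rho W_tV_t\,dt\Big].\tag{7}$$

*Proof.* Write
$$Z(B)=k_0+\nu(B)-c_1|B|,\qquad \nu(B)=(c_0+c_1)|B\setminus\xi|+k_1L(B).$$
The random measure $\nu$ is a function of $L$, and by (1) its mean measure is $a_tp_t\,dt$.

If $t\notin\xi$, then $A_t\cap\xi$ is empty. If $t$ is a point of $L$, then $A_t\cap\xi=\{t\}$ by incomparability. Thus $\nu$ is carried by points $t$ with $|A_t\cap\xi|=0$. For such $t$, the laws $P_\xi$ and $P_0$ have the same intensity measure on $A_t$, so that $P_\xi(t\in\rho)=P_0(t\in\rho)$. Conditioning on $L$ and using Tonelli's theorem, we get
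$$E[\nu(\rho)]=E\Big[\int_RP_\xi(t\in\rho)\,\nu(dt)\Big]=E\Big[\int_RP_0(t\in\rho)\,\nu(dt)\Big]=E_0\Big[\int_\rho a_tp_t\,dt\Big].$$
Similarly, by (5),
$$E[|\rho|]=\int_R\int P_D(t\in\rho)\,d\mu_\xi(D)\,dt=E_0\Big[\int_\rho W_t\,dt\Big].$$
These quantities are finite, being at most $\int_Ra_t\,dt$ and $r^2$. Subtract $c_1$ times the second from the first and apply (6). $\square$

## 4. Optimal solution to the sequential detection problem

We can now prove the theorem of Ivanoff and Merzbach [8, Theorem 4.1].

**Theorem 4.1.** *Suppose that the single line process $L$ has a continuous weak hazard $\lambda$, and that on $R$ the function $\lambda$ is decreasing and the function $q$ is increasing. Then $V$ is decreasing on $R$. In particular, it is monotone in the sense of [8]: $V_s\le0$ implies $V_t\le0$ for $s\le t$ in $R$. Furthermore,*
$$\hat\rho=\{t\in R:V_s>0\text{ for all }s\ll t\}$$
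*is an optimal solution to the sequential detection problem on $R$, and it maximizes the expected gain among all adapted sets.*

*Proof.* For each upper layer $D$, the integrand in (2) is a product of three nonnegative increasing functions of $t$. So $Q$ is increasing, and by (3) and the hypotheses, $V$ is decreasing for every configuration $N$.

Consequently $B=\{t\in R:V_t>0\}$ is a lower layer. By Lemma 3.1, $\hat\rho=\overline B$ is a closed lower layer with $|\hat\rho\setminus B|=0$, and its indicator has the form (4) with $g_s=I_{\{V_s>0\}}$. Thus $\hat\rho$ is both a stopping set and an adapted set.

Since $W\ge0$, for any adapted set $\rho$ and every configuration,
$$\int_\rho W_tV_t\,dt\le\int_BW_tV_t\,dt=\int_{\hat\rho}W_tV_t\,dt.$$
Lemma 3.3 now gives $E[Z(\rho)]\le E[Z(\hat\rho)]$. By (4), this covers every stopping set. $\square$

**Comment 4.2.** The hypotheses on $\lambda$ and $q$ serve only to make $\{V>0\}$ a lower layer. Without them, (7) still shows that $\{t\in R:V_t>0\}$ is optimal among adapted sets. With them, (7) gives the exact loss from using another adapted set:
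$$E[Z(\hat\rho)]-E[Z(\rho)]=E_0\Big[\int_{\rho\triangle\hat\rho}W_t|V_t|\,dt\Big].$$

**Comment 4.3.** The variant $\mu_0=0$ of [8, Comment 4.2] follows in the same way. Take as reference the Poisson law $P_1$ of rate $\mu_1$. Then (5) holds with $E_1$ in place of $E_0$ and
$$\ell_t(D)=e^{\mu_1|A_t\setminus D|}I_{\{N(A_t\setminus D)=0\}}.$$
With $W_t=\int\ell_t(D)\,d\mu_\xi(D)\ge0$ as before, the proof of Lemma 3.3 gives
$$E[Z(\rho)]=k_0+E_1\Big[\int_\rho\big(a_tp_t\ell_t(\varnothing)-c_1W_t\big)dt\Big].$$
On $\{N_t=0\}$ we have $W_t=p_te^{\mu_1|A_t|}+\dot Q_t$, where $\dot Q_t=\int I_{\{t\in D\}}e^{\mu_1|A_t\setminus D|}\,d\mu_\xi(D)$. Off this event, $\ell_t(\varnothing)=0$. The integrand is therefore $W_t\dot V_t$, where
$$\dot V_t=-c_1+\frac{a_tI_{\{N_t=0\}}}{1+q_t\dot Q_t}.$$
Under the hypotheses of Theorem 4.1, $\dot V$ is decreasing, and the rest of the proof applies unchanged.

## 5. Examples

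Both examples are from [8]. Since our proof uses the weak hazard only through (1), there is no compensator to identify.

**Example 5.1 (The single jump process).** Let $L$ have one point, with distribution function $F<1$ on $R$ and continuous density $f$. Then $E[L(B)]=\int_Bf$ and $p=1-F$, so (1) holds on $R$ with $\lambda=f/(1-F)$. If the coordinates of the point are independent exponential variables of rate $\gamma$, then
$$\lambda_t=\frac{\gamma^2}{e^{\gamma t_1}+e^{\gamma t_2}-1},$$
which is decreasing. The condition on $q$ is verified in [8, Example 5.1] for $\delta=1<\gamma$ and $r\le(\ln\gamma)/\gamma$.

**Example 5.2 (First line of a Poisson process).** Let $L$ consist of the minimal points of a Poisson process $J$ of rate $\gamma$. Then $p_t=e^{-\gamma|A_t|}$. A point $t$ of $J$ is minimal exactly when $A_t$ contains no other point of $J$, so the Mecke formula gives $E[L(B)]=\int_B\gamma p_t\,dt$. Hence $\lambda\equiv\gamma$ and $q_t=e^{(\gamma-\delta)|A_t|}$. The theorem applies on every square $R$ when $\gamma\ge\mu_1-\mu_0$.

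## 6. Conclusion

The detection theorem rests on identity (7), which holds because a point of $L$ has no influence on the observations in its own past. Two features of the argument may be useful elsewhere.

- *The underlying space.* Nothing depends on the dimension being two. With (1) as the definition of $\lambda$, the proof is the same on $[0,r]^d$, using lines parallel to $(1,\dots,1)$ in Lemma 3.1.
- *The nonmonotone case.* Identity (7) remains valid when $V$ is not monotone, and $k_0+E_0[\int_RW_t\max(V_t,0)\,dt]$ then bounds the expected gain of every stopping set. We do not determine the best stopping set in that case.
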